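# Coarsening bounds and an emergent energy law in mass-conserved reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulated droplets in mass-conserved reaction-diffusion systems (MCRDs) follow a Young–Laplace law and grow with an exponent close to 1/3. For ordinary phase separation this exponent is a proven upper bound, but the proof needs a decreasing free energy, which MCRDs generally lack. Here we prove coarsening bounds without one. For every reaction term with two nondegenerate coexisting states, the time average of interfacial energy plus supersaturation is at least $ct^{-1/3}$, uniformly in the system size. We then treat bistable kinetics with an abundant fast species in two and three dimensions. In this regime, which includes the wave-pinning model, an explicit free energy obeys a dissipation law up to a small error, over a long time window and through all topological changes. This gives the $t^{-1/3}$ bound for the free energy itself, and a Young–Laplace law with an error estimate for patterns of any shape.

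## I. Introduction

Reaction-diffusion systems form patterns whose size is usually set by the reaction rates and diffusion coefficients [1]. The situation changes when the reactions only convert molecules from one state to another. Such mass-conserved systems (MCRDs), introduced as models of cell polarity [2–4], coarsen: large domains grow at the expense of small ones.

Tateno and Ishihara [5] simulated this process in two and three dimensions. They found that the potential driving mass transport exceeds its flat-interface value by an amount proportional to the curvature of a droplet. They measured growth exponents of 0.30 and 0.29, near the Lifshitz–Slyozov–Wagner (LSW) value 1/3. From a formal gradient expansion, they argued that a variational principle underlies these observations.

Later studies developed this picture by asymptotic methods. Brauns, Weyer and coworkers derived coarsening laws and effective interfacial tensions [6–8]. Miller et al. obtained an area-preserving curvature flow for a well-mixed cytosol [9]. Zhou and Frey related MCRDs to Cahn–Hilliard dynamics in the limit of fast interconversion [10]. Stationary transition layers have been constructed rigorously for general bistable kinetics [11,12].

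However, these results do not control the growth exponent of an extended pattern. Interface expansions can be justified while the interface stays smooth [13], whereas coarsening proceeds through the disappearance and merging of domains. For the Cahn–Hilliard equation, Kohn and Otto overcame this difficulty by proving that the energy cannot decay faster than $t^{-1/3}$ in a time-averaged sense [14]. Dai and Pego did the same for a variational phase-field model [15]. Both proofs start from a Lyapunov functional. For MCRDs one is known only for special reaction terms [16], and chaotic dynamics has been reported even with two species [17]. To our knowledge, no bound of this type has been available outside the variational class.

In this study we obtain such bounds in two ways. The first uses only the form of the conservation law, and holds for all parameters and times (Theorem 1). The second shows that, in a definite parameter regime, the nonvariational part of the reaction does almost no net work (Theorem 2). It leads to the Kohn–Otto bound (Theorem 3) and to the Young–Laplace law (Theorem 4). We assume neither self-similarity nor any particular domain shape.

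## II. System description

We use the dimensionless equations of Ref. [5],
$$
\partial_t u=\nabla^2u-Rf(u,v),\qquad \partial_t v=D\nabla^2v+f(u,v).\tag{1}
$$
Here $D>1$ is the ratio of the diffusion coefficients, and $R>0$ is the ratio of the concentration units of the fast species $v$ and the slow species $u$. The reaction term $f$ is any smooth function. The two examples of Ref. [5] are Model I, $f=u/(1+u^2)-v$, and the wave-pinning Model II, $f=u-u^2v/(1+u^2)$.

The conserved density is $s=u+Rv$, and its potential is $p=u+RDv$. We put $\alpha=1/D$ and $\varepsilon=1/(RD)$; the latter is called $T$ in Ref. [5]. Measuring length in units of $D\sqrt R$ and time in units of $D^2R$, we obtain exactly
$$
\partial_tu=\nabla^2u-\varepsilon^{-2}f\big(u,\varepsilon(p-u)\big),\tag{2}
$$
$$
\partial_ts=\nabla^2p,\qquad s=(1-\alpha)u+\alpha p.\tag{3}
$$

We consider smooth solutions in a $d$-dimensional periodic box of side $L$. Brackets $\langle\cdot\rangle$ denote the volume average, and an overline denotes the time average over $(0,t)$. The ball of radius $r$ about $x$ is $B_r(x)$. Positive constants $c$ and $C$ may change from line to line and never depend on $L$ or $t$.

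## III. Results

### A. Measures of coarsening

Two states $u_1<u_2$ coexist at $p=p_\infty$ when they are minima of equal depth of
$$
W(u)=\int_{u_1}^u f\big(u',\varepsilon(p_\infty-u')\big)\,du'.\tag{4}
$$
We assume that $W(u_2)=0$ and that, for some $c_0>0$,
$$
W(u)\ge c_0\min_{i=1,2}(u-u_i)^2\quad\text{for }u\in I,\tag{5}
$$
where $I\supset[u_1,u_2]$ is an interval containing the values of the solution. In both models, $W'$ is a cubic with positive leading coefficient divided by $1+u^2$. Thus Eq. 5 holds with $I=\mathbb R$ whenever two states coexist.

With $\mu=p-p_\infty$, we define
$$
e=\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon,\qquad A=\langle e\rangle,\qquad \Pi=\langle|\mu|\rangle.\tag{6}
$$
A flat interface carries the energy $\sigma=\int_{u_1}^{u_2}\sqrt{2W}\,du$ per unit area, so $A/\sigma$ measures the interfacial area per unit volume. For spherical droplets of number density $n$, Hölder's inequality bounds this area by $Cn^{1/d}$. A lower bound on $A$ is therefore an upper bound on the length $n^{-1/d}$ measured in Ref. [5]. We call $\Pi$ the supersaturation. In the LSW picture, $A$ and $\Pi$ are both inversely proportional to the droplet radius.

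Let $s_i=(1-\alpha)u_i+\alpha p_\infty$. We assume that the mean density $s_0=\langle s\rangle$ lies in the two-phase region, that is,
$$
\delta\equiv\min(s_0-s_1,\;s_2-s_0)>0 .
$$
Let $G_\ell=\exp(\ell^2\nabla^2)$ be the Gaussian average over a length $\ell$. We fix a length $\ell_0\ge\max(1,\varepsilon)$ on which the initial state is mixed:
$$
\langle|G_{\ell_0}s(0)-s_0|\rangle\le\delta/2.\tag{7}
$$
Then, for every $\ell\ge\ell_0$ and every $t$,
$$
\ell A(t)+\alpha\Pi(t)+\big\langle|G_\ell(s(t)-s(0))|\big\rangle\ge c,\tag{8}
$$
where $c$ depends only on $d$, $c_0$, $u_2-u_1$ and $\delta$ (Appendix A). This is a variant of the interpolation inequality of Ref. [14]. It says that domains much larger than $\ell$ cannot form until mass has moved over the distance $\ell$.

### B. Growth exponent for arbitrary reaction terms

**Theorem 1.** *Under the assumptions of Sec. III A, in any dimension and for any $R>0$ and $D>1$,*
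$$
\ell\,\overline A+\frac t{\ell^2}\,\overline\Pi\ge c\qquad\text{whenever }\ell_0\le\ell\le t^{1/2}.\tag{9}
$$
*In particular, for all $t\ge\ell_0^3$,*
$$
\overline A+\overline\Pi\ge c\,t^{-1/3},\qquad \overline A+\overline{\langle\mu^2\rangle}\ge c\,t^{-2/5}.\tag{10}
$$
*The constants depend only on $d$, $c_0$, $u_2-u_1$ and $\delta$.*

*Proof.* Equation 3 gives $G_\ell(s(t)-s(0))=\int_0^t\nabla^2G_\ell\mu\,dt'$. Placing either two derivatives or one on the Gaussian kernel, we find
$$
\big\langle|G_\ell(s(t)-s(0))|\big\rangle\le C\min\left\{\frac1{\ell^2}\int_0^t\Pi\,dt',\ \frac1\ell\int_0^t\langle|\nabla\mu|\rangle\,dt'\right\}.\tag{11}
$$
We insert the first bound into Eq. 8 at each time in $(0,t)$ and average. Since $\alpha\le1\le t/\ell^2$, Eq. 9 follows.

The choice $\ell=t^{1/3}$ gives the first part of Eq. 10. For the second, let $z=t^{2/5}(\overline A+\overline{\langle\mu^2\rangle})$ and choose $\ell=t^{2/5}$. The Cauchy–Schwarz inequality turns Eq. 9 into $z+z^{1/2}\ge c$, so $z$ is bounded below. ∎

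If $\overline A\propto t^{-\nu}$ and $\overline\Pi\propto t^{-\nu'}$ with positive exponents, Eq. 9 requires $2\nu+\nu'\le1$. The LSW values $\nu=\nu'=1/3$ give equality. Moreover, any solution with $\overline\Pi\le C\overline A$, an averaged and one-sided form of the Young–Laplace law, satisfies $\overline A\ge ct^{-1/3}$.

The proof replaces energy dissipation by the fact that the mass flux is a pure gradient. The same fact underlies Yeung's argument for the $q^4$ law of the structure factor [18]. Reading a coarsening bound as a bound on a transport time also appears in Ref. [19], for a lattice model.

If $A$ is replaced by $\langle|\nabla s|^2+\min_i(s-s_i)^2\rangle$, the proof applies to every equation of the form $\partial_ts=\nabla^2p$. This includes MCRDs with any number of species, and the reduced transport equation of Ref. [5].

### C. Energy balance for thin interfaces

The natural free energy is quadratic in $\mu$, and for it Theorem 1 gives only the exponent 2/5. To reach 1/3 we need a dissipation law. We establish one for large $R$, under the following bistability condition.

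**(H)** There are a value $v_*$ and an interval $I=[u_-,u_+]$ with $f(u_-,v_*)<0<f(u_+,v_*)$. A primitive of $f(\cdot,v_*)$ attains its minimum over $I$ at exactly two points, and $f_u>0$ at both. The integral of $-f_v(\cdot,v_*)$ between these points is positive.

Model II satisfies (H) with $I=[-1,3]$. Indeed, the integral of $f(\cdot,v)$ from $0$ to its largest zero is positive at $v=2$ and negative at $v=5/2$, and $f_v<0$ for $u>0$.

Under (H), the implicit function theorem provides for small $\varepsilon$ a coexistence value with $\varepsilon p_\infty=v_*+O(\varepsilon)$. Equation 5 then holds on $I$ with $c_0$ independent of $\varepsilon$. Let $h(u)=-f_v(u,\varepsilon(p_\infty-u))$. Taylor's formula turns Eq. 2 into
$$
g\equiv-\varepsilon\nabla^2u+\frac{W'(u)}\varepsilon=h(u)\mu+\rho-\varepsilon\partial_tu,\tag{12}
$$
where $|\rho|\le C\varepsilon\mu^2$ as long as $u\in I$ and $\varepsilon|\mu|$ is small. We set
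$$
H(u)=\int_{u_1}^uh\,du',\qquad J=H(u_2),\qquad \gamma=\frac J{s_2-s_1},\qquad Q(u)=H(u)-J\,\frac{u-u_1}{u_2-u_1}.
$$
For $D\ge2$ and small $\varepsilon$, both $J$ and $\gamma$ lie between fixed positive constants. The free energy and dissipation densities are
$$
\mathcal E=e+\frac{\gamma\alpha}2\mu^2,\qquad \Phi=\varepsilon(\partial_tu)^2+\gamma|\nabla\mu|^2,\tag{13}
$$
and we write $E=\langle\mathcal E\rangle$. Multiplying Eq. 12 by $\partial_tu$ and Eq. 3 by $\gamma\mu$, and adding, we obtain
$$
\partial_t\mathcal E+\Phi=\nabla\cdot(\varepsilon\,\partial_tu\,\nabla u+\gamma\mu\nabla\mu)+\mu\,\partial_tQ(u)+\rho\,\partial_tu.\tag{14}
$$

For Model I the same definitions give $Q=\rho=0$, and $E$ is the known Lyapunov functional [16]. For Model II, $h$ is not constant and $Q$ stays of order one as $\varepsilon\to0$. On a moving interface the source $\mu\,\partial_tQ$ is then pointwise as large as the dissipation, and it has no sign. Nevertheless, its integral is small.

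**Theorem 2.** *Let $d=2$ or $3$, assume (H), and fix $K>0$. There are $b\in(0,1/10]$ and $\varepsilon_0>0$, depending only on $f$, $I$ and $K$, with the following property. Suppose that $\varepsilon\le\varepsilon_0$ and $2\le D\le\varepsilon^{-b}$, and that the initial data satisfy, for every $x$,*
$$
u\in I,\qquad\varepsilon|\nabla u|\le K,\qquad|\mu|\le\varepsilon^{-b},\qquad\int_{B_1(x)}\big(e+\varepsilon|\nabla\mu|^2\big)\le\varepsilon^{-b}.\tag{15}
$$
*Then, for any $L$, the solution exists with $u\in I$ up to time $\varepsilon^{-b}$, and*
$$
\left|E(t_2)-E(t_1)+\int_{t_1}^{t_2}\langle\Phi\rangle\,dt\right|\le\varepsilon^b\qquad\text{for }0\le t_1\le t_2\le\varepsilon^{-b}.\tag{16}
$$

For each fixed $D\ge2$, the parameter conditions hold once $R$ is large enough. Equation 15 limits the local amount of interface but does not restrict its shape or topology. In our units the crossover from reaction-limited to diffusion-limited growth occurs at $t\sim1$. The time window therefore covers arbitrarily many decades of the LSW regime as $\varepsilon\to0$.

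The proof is given in Appendices B–D. We split $\mu$ at a length $\lambda$ slightly smaller than $\sqrt\varepsilon$. The short-wave part is small because $\nabla^2\mu=\partial_ts$. In the long-wave part we move the time derivative from $Q$ to $\mu$. Since $Q(u_1)=Q(u_2)=0$, the result is small unless interfaces fill regions of size $\lambda$ densely. A virial identity shows that such dense packing would cost too much dissipation.

### D. Decay of the free energy in the late stage

**Theorem 3.** *Fix $k>1$ and $\delta>0$. Under the assumptions of Theorem 2 and Eq. 7, with $\varepsilon_0$ now depending also on $k$ and $\delta$,*
$$
\left(\frac1t\int_0^tE^k\,dt'\right)^{1/k}\ge c\,t^{-1/3}\qquad\text{for }\ell_0^3\le t\le\varepsilon^{-b}.\tag{17}
$$
*The constant $c$ is independent of $\varepsilon$, $D$ and $L$. If $L^3\le\varepsilon^{-b}$, Eq. 17 holds for all $t\ge\ell_0^3$.*

*Proof.* Given Eq. 16, we can follow the strategy of Ref. [14]. Let $E_*$ be the left-hand side of Eq. 17. For each $j\ge0$ there is a time $\tau_j\in[2^{-j-1}t,2^{-j}t]$ with $E(\tau_j)\le2^{(j+1)/k}E_*$. Equation 16 and the Cauchy–Schwarz inequality give
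$$
\int_{\tau_{j+1}}^{\tau_j}\langle|\nabla\mu|\rangle\,dt'\le C\,(2^{-j}t)^{1/2}\big(2^{j/k}E_*+\varepsilon^b\big)^{1/2}.
$$
Because $k>1$, the sum over $j$ is at most $C(tE_*)^{1/2}+C(t\varepsilon^b)^{1/2}$.

We apply Eq. 8 at time $\tau_0$ with $\ell=t^{1/3}$. We use the second bound of Eq. 11, together with $A\le E$ and $\alpha\Pi\le CE^{1/2}$. For $z=t^{1/3}E_*$ this gives
$$
z+z^{1/2}+(t^{1/3}\varepsilon^b)^{1/2}\ge c.
$$
The third term is at most $\varepsilon^{b/3}$, so $z$ is bounded below for small $\varepsilon$.

Now let $L^3\le\varepsilon^{-b}\le t$. The solution exists for all times with $u\in I$ (Appendix B). Equation A2 gives $t^{1/3}E+E^{1/2}\ge c$ at every instant, which again implies Eq. 17. ∎

### E. Young–Laplace law for general patterns

The tensor $\Sigma=e\,\mathbb 1-\varepsilon\nabla u\otimes\nabla u$ satisfies the identity
$$
\nabla\cdot\Sigma=g\,\nabla u.\tag{18}
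$$
It gives a meaning to curvature even while domains merge or vanish, as in the weak formulation of the Gibbs–Thomson relation [20]. Let $\chi$ be the indicator function of the dense phase $\{u>(u_1+u_2)/2\}$.

**Theorem 4.** *Under the assumptions of Theorem 2, suppose that $E(t_1)\le1/\ell$, where $\ell\ge1$ and $t_1+\ell^3\le\varepsilon^{-b}$. Then every smooth periodic vector field $X(x,t)$ with $|X|\le1$ and $|\nabla X|\le1$ satisfies*
$$
\frac1{\ell^3}\int_{t_1}^{t_1+\ell^3}\Big|\langle\Sigma:\nabla X\rangle-J\langle\chi\,\nabla\cdot(\mu X)\rangle\Big|\,dt\le C\ell^{-5/2},\tag{19}
$$
*where $C$ depends only on $f$, $I$ and $K$.*

*Proof.* By Eq. 16, both $E$ and the time integral of $\langle\Phi\rangle$ are at most $2/\ell$ on this interval. Equations 12 and 18 give
$$
\langle\Sigma:\nabla X\rangle=\langle H(u)\,\nabla\cdot(\mu X)\rangle+\langle(\varepsilon\partial_tu-\rho)\,X\cdot\nabla u\rangle.
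$$
We have $|H(u)-J\chi|\le C\sqrt W$ and $\langle W\rangle\le\varepsilon E$. Also $|\mu|\le C\varepsilon^{-2b}$ by Eq. B1. The integrand of Eq. 19 is therefore at most
$$
C(E\langle\Phi\rangle)^{1/2}+C\varepsilon^{1/2-4b}.
$$
The time average of the first term is at most $C(\ell^{-1}\ell^{-4})^{1/2}$. The second term is at most $C\varepsilon^b\le C\ell^{-3}$, since $b\le1/10$. ∎

To interpret Eq. 19, consider a smooth interface with the equilibrium profile, outward normal $\mathbf n$, and sum of principal curvatures $\kappa$. The two terms become the surface integrals, per unit volume, of $\sigma\kappa\,X\cdot\mathbf n$ and $J\mu\,X\cdot\mathbf n$. Thus Eq. 19 is the weak form of
$$
p-p_\infty=\frac\sigma J\,\kappa.\tag{20}
$$
For domains of size $\ell$, each term is of order $\ell^{-2}$, so the relative error is $O(\ell^{-1/2})$. Relations of this form were found numerically and by formal expansion in Refs. [5,6,8]. Theorem 4 proves the relation along the actual evolution.

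## IV. Conclusion

We have proved coarsening bounds for MCRDs without assuming a Lyapunov functional. For all parameters with two coexisting states, including those simulated in Ref. [5], interfacial energy plus supersaturation cannot decay faster than $t^{-1/3}$ on average. For bistable kinetics and large $R$, the free energy $E$ obeys a dissipation law up to a small error. In that regime the Kohn–Otto bound and the Young–Laplace law hold for patterns of any shape.

The coarsening bounds are one-sided. No matching bound can hold for all initial data, because periodic stripes are stationary solutions. Theorems 2–4 require small $\varepsilon$ and, in very large boxes, $t\le\varepsilon^{-b}$; we have not optimized $b$. In particular, the value $\varepsilon=1$ simulated for Model II in Ref. [5] is covered only by Theorem 1. Whether the exponent 2/5 for the quadratic free energy can be lowered to 1/3 at such parameters remains open.

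Equations 3 and 12 have the structure of the nonvariational phase-field models used to compute solidification [21], so the method may be useful there as well. It would also be interesting to include the intrinsic noise that triggers nucleation in the metastable region.

## Appendix A: Derivation of Eq. 8

We have $\sqrt{2W}|\nabla u|\le e$, and $W$ is bounded below on the middle third of $[u_1,u_2]$. By the coarea formula, there is a level $u_c$ in this third such that $\{u>u_c\}$ has perimeter at most $CA$ per unit volume.

Let $\hat s$ equal $s_2$ on this set and $s_1$ elsewhere. Then $\langle|\hat s-G_\ell\hat s|\rangle\le C\ell A$. Equations 3 and 5 give $|s-\hat s|\le C\sqrt W+\alpha|\mu|$, and hence
$$
\langle|s-\hat s|\rangle\le C(\varepsilon A)^{1/2}+\alpha\Pi.\tag{A1}
$$

The heat semigroup is a contraction in $L^1$, so Eq. 7 holds for every $\ell\ge\ell_0$. Since $|\hat s-s_0|\ge\delta$ everywhere, the triangle inequality gives
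$$
\delta\le C\ell A+C(\varepsilon A)^{1/2}+\alpha\Pi+\big\langle|G_\ell(s(t)-s(0))|\big\rangle+\delta/2.
$$
As $\varepsilon\le\ell$, the second term is at most $\delta/4+C\ell A$. This proves Eq. 8.

We can instead compare $\hat s$ with its mean. The Poincaré inequality gives $\langle|\hat s-\langle\hat s\rangle|\rangle\le CLA$, and Eq. A1 bounds $|\langle\hat s\rangle-s_0|$. In the setting of Sec. III C, this yields
$$
LE+E^{1/2}\ge c.\tag{A2}
$$

## Appendix B: Pointwise bounds

In Appendices B–D we put $N=\varepsilon^{-b}$, where $b\le1/10$ is fixed at the very end. Constants $C$ depend only on $f$, $I$ and $K$, and not on $b$. The notation $F_1\lesssim F_2$ means $F_1\le CN^CF_2$. We take $\varepsilon$ so small, depending on $b$, that $N$ is large and $\log(1/\varepsilon)\le N$. All fields are extended periodically to $\mathbb R^d$.

We claim that
$$
u\in I,\qquad\varepsilon|\nabla u|\le C,\qquad|\mu|\le CN^2\tag{B1}
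$$
for $t\le N$, and for all $t$ if $L\le N$. Soner used estimates of this kind for a variational phase-field model [22].

Consider a time interval starting at $0$ on which $|\mu|\le\varepsilon^{-1/2}$. For $u\in I$, the second argument of $f$ in Eq. 2 is $v_*+O(\varepsilon^{1/2})$. By (H), the constants $u_-$ and $u_+$ are then a subsolution and a supersolution of Eq. 2. Hence $u$ stays in $I$.

The reaction term in Eq. 2 is thus bounded by $C\varepsilon^{-2}$. Duhamel's formula over the preceding time interval of length $\min(t,\varepsilon^2)$ gives $|\nabla u|\le C/\varepsilon$.

Next, Eq. 3 can be written as $\partial_ts=D\nabla^2s-(D-1)\nabla^2u$. Therefore
$$
s(t)=\exp(Dt\nabla^2)s(0)-(1-\alpha)\int_0^{Dt}\nabla^2\exp(\tau\nabla^2)\,u(t-\tau/D)\,d\tau.
$$
The integrand is bounded by $C\min(\tau^{-1},\varepsilon^{-1}\tau^{-1/2})$. For $\tau\ge L^2$, its Fourier series also gives the bound $CL^{-2}\exp(-\tau/L^2)$. The integral is thus at most $C\log(1/\varepsilon)$ if $t\le N$ or $L\le N$.

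Since $s-s_1=(1-\alpha)(u-u_1)+\alpha\mu$, we obtain
$$
|\mu|\le N+CD\log(1/\varepsilon)\le CN^2<\varepsilon^{-1/2}.
$$
By continuation, the solution exists and satisfies Eq. B1 on the stated range. In particular, $|\mu|\lesssim1$ and $|\rho|\lesssim\varepsilon$.

## Appendix C: Bound on the packing of interfaces

Fix a time at which Eq. B1 holds and $\sup_x\int_{B_2(x)}e\lesssim1$. We show that there is $a\in(0,1/2]$, depending only on $f$, $I$ and $K$, such that
$$
G_\lambda e(x)\lesssim\lambda^{a-2}\,Y(x),\qquad Y(x)\equiv1+\int_{B_2(x)}\Phi,\tag{C1}
$$
for $\varepsilon\le\lambda\le1$. The argument is a weak version of the monotonicity formula for diffuse interfaces [23].

Take $x=0$ and define
$$
\omega(y)=(|y|^2+\varepsilon^2)^{-\beta/2},\qquad\beta=d-2+a\le3/2.
$$
Uniformly in $a\in(0,1/2]$, this weight satisfies
$$
\varepsilon|\nabla\omega|\le\omega,\qquad(|y|^2+\varepsilon^2)\,\omega\le C\ \text{ on }B_2,\qquad\int_{B_2}\big(\omega+|y|^2\omega^2\big)\le C.\tag{C2}
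$$
Let $\eta$ be a smooth cutoff with $0\le\eta\le1$, equal to 1 on $B_1$ and supported in $B_2$. Below, $O(Y)$ denotes a quantity whose modulus is $\lesssim Y$. All terms containing $\nabla\eta$ are $O(Y)$, because $\omega\le1$ on their support.

*Step 1: the potential controls the energy.* We multiply the definition of $g$ by $W'(u)\omega\eta$ and integrate:
$$
\int\Big(\varepsilon W''|\nabla u|^2+\frac{W'^2}\varepsilon\Big)\omega\eta=\int gW'\omega\eta-\int\varepsilon W'\,\nabla u\cdot\nabla(\omega\eta).
$$
Near $u_1$ and $u_2$ we have $W''\ge c_1>0$. Elsewhere in $I$, $W$ is bounded below, so Eq. B1 gives $\varepsilon|\nabla u|^2\le CW/\varepsilon$. Thus, everywhere,
$$
\varepsilon W''|\nabla u|^2\ge c_1\varepsilon|\nabla u|^2-CW/\varepsilon.
$$
On the right-hand side we use $gW'\le W'^2/\varepsilon+\varepsilon g^2/4$. Since $g^2\lesssim1+\varepsilon\Phi$, Eq. C2 gives $\int\varepsilon g^2\omega\eta=O(Y)$. Finally, $|W'|\le C\sqrt W$ and Eq. C2 give
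$$
\varepsilon|W'||\nabla u||\nabla\omega|\le\Big(\frac{c_1}2\varepsilon|\nabla u|^2+\frac{CW}\varepsilon\Big)\omega.
$$
Combining these estimates, we obtain
$$
\int e\,\omega\eta\le C_*\int\frac W\varepsilon\,\omega\eta+O(Y),\tag{C3}
$$
where $C_*\ge2$ is independent of $a$, $\varepsilon$ and $N$. We now fix $a=1/C_*$.

*Step 2: the virial identity.* A direct calculation gives
$$
\Sigma:\nabla(y\omega)=\omega\left(d\,e-\varepsilon|\nabla u|^2-\beta\,\frac{e|y|^2-\varepsilon(y\cdot\nabla u)^2}{|y|^2+\varepsilon^2}\right)\ge\omega\Big(\frac{2W}\varepsilon-ae\Big).
$$
We test Eq. 18 with $X=y\omega\eta$ and use Eq. C3. This yields
$$
a\int e\,\omega\eta\le\int(\varepsilon\partial_tu-h\mu-\rho)\,X\cdot\nabla u+O(Y).
$$
The three terms are estimated with Eq. C2.

- By Young's inequality, the first is at most $\frac a2\int e\,\omega\eta+C\int\Phi|y|^2\omega\eta$. The last integral is $O(Y)$.
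- The second equals $\int H(u)\,\nabla\cdot(\mu X)$. It is at most $C\int_{B_2}(|\mu|+|y||\nabla\mu|)\,\omega=O(Y)$.
- The third is $O(Y)$, because $|\rho||\nabla u|\lesssim1$.

Hence $\int_{B_1}e\,\omega\lesssim Y$.

For $\varepsilon\le\lambda\le1$, the kernel of $G_\lambda$ is at most $C\lambda^{\beta-d}\omega(y)$ on $B_1$, and at most $C\exp(-|y|)$ outside $B_1$. The outer region contributes $\lesssim1$. Since $\beta-d=a-2$, Eq. C1 follows.

## Appendix D: Derivation of Eq. 16

### Localization

To make the estimates independent of $L$, we use weighted averages
$$
[\psi]=\int_{\mathbb R^d}\zeta\psi\,dx,\qquad\zeta(x)\propto\exp(-|x-x_0|/\Lambda),\qquad\int\zeta=1,\qquad\Lambda=N^6.
$$
The weight satisfies $|\nabla\zeta|\le\zeta/\Lambda$ and $\zeta(x+y)\le\exp(|y|)\,\zeta(x)$. The average of $[\psi]$ over all centers $x_0$ in the box is $\langle\psi\rangle$. Define
$$
Z(t)=\sup_{x_0}\,\sup_{t'\le t}\left([\mathcal E](t')+\int_0^{t'}[\Phi]\,dt''\right).
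$$
This function is continuous, and Eq. 15 gives $Z(0)\le CN^2<N^3$.

Suppose that $Z(t)\le N^3$ for some $t\le N$. Then $\int_{B_2(x)}e\le C\Lambda^dN^3\lesssim1$ for every $x$, so Appendix C applies at all times up to $t$.

We write $\|\psi\|^2=\int_0^t[\psi^2]\,dt'$. For $\lambda\le1/2$, the Gaussian form of the kernel and the bound on $\zeta(x+y)$ give
$$
G_\lambda(\zeta|\psi|)\le C\zeta\,G_{2\lambda}|\psi|,\qquad\|G_\lambda\psi\|+\lambda\|\nabla G_\lambda\psi\|\le C\|\psi\|.\tag{D1}
$$

### Integral bounds

The bound on $Z$ gives
$$
\|\partial_tu\|+\|\nabla u\|\lesssim\varepsilon^{-1/2},\qquad\|\nabla\mu\|+\|g\|\lesssim1 .
$$
Multiplying Eq. 3 by $\zeta\,\partial_t\mu$ and using Young's inequality, we find
$$
\frac\alpha2\big[(\partial_t\mu)^2\big]+\frac12\frac d{dt}\big[|\nabla\mu|^2\big]\le D\big[(\partial_tu)^2+|\nabla\mu|^2\big].
$$
Initially $[|\nabla\mu|^2]\lesssim1/\varepsilon$ by Eq. 15. Therefore
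$$
\|\partial_t\mu\|+\|\partial_ts\|\lesssim\varepsilon^{-1/2}.\tag{D2}
$$

Now let $\varepsilon\le\lambda\le1/2$. We apply Eq. C1 to one factor of $(G_{2\lambda}e)^2$ and exchange the order of integration:
$$
\big[(G_{2\lambda}e)^2\big]\lesssim\lambda^{a-2}\left([G_{2\lambda}e]+\int\Phi(y)\int_{B_2(y)}\zeta\,G_{2\lambda}e\,dx\,dy\right)\lesssim\lambda^{a-2}\big(1+[\Phi]\big).
$$
In the last step we used $\zeta(x)\le C\zeta(y)$ on $B_2(y)$, and $\int_{B_2(y)}G_{2\lambda}e\le\sup_x\int_{B_2(x)}e\lesssim1$. Integration in time gives
$$
\|G_{2\lambda}e\|\lesssim\lambda^{a/2-1}.\tag{D3}
$$

### Work done by the nonvariational terms

Let $0\le t_1\le t_2\le t$. All time integrals in this subsection run from $t_1$ to $t_2$. We split $\mu=(\mu-G_\lambda\mu)+G_\lambda\mu$.

*Short waves.* By Eq. 3,
$$
\mu-G_\lambda\mu=-\int_0^{\lambda^2}\exp(\tau\nabla^2)\,\partial_ts\,d\tau.
$$
Equations D1 and D2 then give
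$$
\left|\int\big[(\mu-G_\lambda\mu)\,\partial_tQ\big]\,dt'\right|\le C\lambda^2\|\partial_ts\|\,\|\partial_tu\|\lesssim\frac{\lambda^2}\varepsilon.\tag{D4}
$$

*Long waves.* We integrate by parts in time:
$$
\int\big[G_\lambda\mu\;\partial_tQ\big]\,dt'=\big[Q\,G_\lambda\mu\big]\Big|_{t_1}^{t_2}-\int\big[Q\,G_\lambda\partial_t\mu\big]\,dt'.\tag{D5}
$$
Since $Q(u_i)=0$, we have $|Q|\le C\sqrt W$. The boundary terms are thus $\lesssim\varepsilon^{1/2}$.

For the last integral we remove the linear part of $Q$ at the two wells. Let $\theta(u)$ be the affine function with $\theta(u_i)=Q'(u_i)/W''(u_i)$. Then $Q-\theta W'$ has double zeros at $u_1$ and $u_2$, so $|Q-\theta W'|\le CW$. Substituting $W'=\varepsilon^2\nabla^2u+\varepsilon g$, we obtain
$$
\big|Q-\varepsilon^2\nabla\cdot(\theta(u)\nabla u)\big|\le C\varepsilon|g|+C\varepsilon e.
$$
The last integral of Eq. D5 therefore has three contributions.

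- The divergence term, after an integration by parts in space, is at most $C\varepsilon^2\lambda^{-1}\|\nabla u\|\,\|\partial_t\mu\|\lesssim\varepsilon/\lambda$.
- The term with $g$ is at most $C\varepsilon\|g\|\,\|\partial_t\mu\|\lesssim\varepsilon^{1/2}$.
- The term with $e$ is estimated by the symmetry of $G_\lambda$ and Eqs. D1–D3:
$$
\varepsilon\iint|\partial_t\mu|\,G_\lambda(\zeta e)\,dx\,dt'\le C\varepsilon\|\partial_t\mu\|\,\|G_{2\lambda}e\|\lesssim\varepsilon^{1/2}\lambda^{a/2-1}.
$$

The remainder $\rho\,\partial_tu$ in Eq. 14 contributes at most $\|\rho\|\,\|\partial_tu\|\lesssim\varepsilon^{1/2}$. We collect all terms and choose $\lambda=\varepsilon^{1/2+a/8}$. Uniformly in $x_0$,
$$
\left|\int\big[\mu\,\partial_tQ+\rho\,\partial_tu\big]\,dt'\right|\lesssim\frac{\lambda^2}\varepsilon+\varepsilon^{1/2}+\frac\varepsilon\lambda+\varepsilon^{1/2}\lambda^{a/2-1}\lesssim\varepsilon^{a/8}.\tag{D6}
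$$

### Closing the estimate

Written out, the bound in Eq. D6 is $C_1N^{C_1}\varepsilon^{a/8}$, where neither $C_1$ nor $a$ depends on $b$. We fix $b\le1/10$ with $(C_1+2)b\le a/8$. For small $\varepsilon$, the bound is then at most $1/N$.

By the Cauchy–Schwarz inequality, the divergence term of Eq. 14 contributes to the weighted balance at most
$$
\frac1\Lambda\int_0^t\big(2D[\mathcal E][\Phi]\big)^{1/2}dt'\le\frac{(2Dt)^{1/2}Z(t)}\Lambda\le\frac{\sqrt2}{N^2}.
$$
Equation 14 now gives $Z(t)\le Z(0)+1<N^3$. By continuity, the assumption $Z(t)\le N^3$ holds up to $t=N$, and so does Eq. D6.

Finally, we average Eq. D6 over $x_0$. The time integral of $\langle\mu\,\partial_tQ+\rho\,\partial_tu\rangle$ then has modulus at most $1/N=\varepsilon^b$. The divergence term of Eq. 14 has zero volume average, so Eq. 16 follows. ∎
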